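# Resolutions of Ideals of Uniform Fat Points and Simple Points in $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $I$ be the ideal of $n$ general points of $\mathbf P^2$ of multiplicity $m$ together with $s$ general simple points. For $n\ge 9$ it is conjectured that the Hilbert function and the graded Betti numbers of $I$ are as small as possible. We prove this for all $n\ge10$ and all $m$ when $s\ge (n-8)(m+1)$, and for $n=9$ and all $m$ when $s\ge4$. For $s=0$ and $10\le n\le 15$ we prove the Uniform Resolution Conjecture for an explicit set of multiplicities of positive density. No conjecture is assumed, and the ground field is algebraically closed of any characteristic. The full conjectures are not settled here.

## 1. Introduction

Fix an algebraically closed field $\Bbbk$. This paper concerns two questions about the forms vanishing to order $m$ at $n>9$ general points of the plane. One, which goes back to Nagata, asks how many such forms there are in each degree. The other, raised by Harbourne [Ha1], asks how many are needed to generate the ideal they form. Together the answers determine the modules in the minimal free resolution.

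The resolution is known for multiplicities at most 3 [Id, BI], and in further cases treated in [HR]. Harbourne, Holay and Fitchett [HHF] found it for infinitely many $m$ for each $n>9$, on the assumption that certain Hilbert functions are as conjectured. They also treated nine points of multiplicity $m$ together with simple points, for certain numbers of simple points, and asked whether all such "quasiuniform" ideals have the expected resolution.

Nagata's conjecture has recently been proved by OpenAI [O]; see [It] for arbitrary characteristic. In the form given to it by Tevelev [T], the proof degenerates the space of forms of degree $d$, by way of theta functions on a cubic, to the span of the monomials in a triangle. Matsumoto [Ma] carries this out over any field. That degeneration, and the count of the columns of the triangle, are the basis of what follows.

Here we extend the method from forms to their linear syzygies. As in [Id] and [BI], these are viewed as sections of a twisted cotangent bundle. This bundle is indecomposable on a cubic, and we show that its sections degenerate to two triangles of monomials. A real parameter, which has no counterpart for line bundles, moves monomials one at a time from one triangle to the other. It can thus be used to give the triangles the same size, to within one monomial. That is what makes simple points impose independent conditions on syzygies.

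Our main result is Theorem 2.3. It determines the resolution for every $n\ge10$ and every $m$, provided that a number of simple points linear in $m$ is present. Without simple points we obtain only a positive proportion of the multiplicities, and only for $n\le15$. This falls short of the conjectures recalled in Section 3. We do not know of an earlier unconditional determination of the resolution for infinitely many $m$ for any nonsquare $n>9$.

## 2. Background

Let $R$ be the homogeneous coordinate ring of $\mathbf P^2$. Throughout, $n\ge 9$, $m\ge1$ and $s\ge0$, and
$$Z=mp_1+\cdots+mp_n+p_{n+1}+\cdots+p_{n+s}$$
with the points $p_i$ general. We write $I=I(m;n,s)$ for the ideal of $Z$ and $\mathcal I$ for its sheaf, and we put $I(m;n)=I(m;n,0)$. Let $\mu_d:I_d\otimes R_1\to I_{d+1}$ be multiplication. The following terms are those of [HHF].

**Definition 2.1:** The ideal $I$ is *unhindered* if $\dim I_d=\max\{0,\binom{d+2}2-n\binom{m+1}2-s\}$ for all $d\ge0$. It is *rank minimal* if in addition every $\mu_d$ has maximal rank.

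Suppose $I$ is rank minimal. Let $\alpha$ be the least degree with $I_\alpha\neq0$, and put $g=\dim I_\alpha$, $b=\max\{0,\alpha+2-2g\}$ and $c=\max\{0,2g-\alpha-2\}$. By [HHF, §2] the minimal free resolution is then
$$0\to R[-\alpha-2]^{\alpha+1-g}\oplus R[-\alpha-1]^{c}\to R[-\alpha-1]^{b}\oplus R[-\alpha]^{g}\to I\to0.\tag{$*$}$$

**Notation 2.2:** Put
$$\theta=\sqrt n-3,\qquad \sigma_0=3\theta,\qquad \tau=n-3\sqrt n=\sigma_0+\sigma_0^2/9 .$$
The letter $\mathcal E$ denotes either $\mathcal O_{\mathbf P^2}$ or the cotangent bundle $\Omega$. Its rank is $\rho$, and we set $\kappa=0$ for $\mathcal O$ and $\kappa=3/2$ for $\Omega$. Let
$$r(\mathcal E,d):H^0(\mathcal E(d))\to H^0(\mathcal E(d)|_Z)$$
be restriction, and put $y(\mathcal E,d)=\sqrt n\,(d-\kappa)-nm$.

**Theorem 2.3:** *Let $n\ge10$.*

*(a) If $s\ge(n-8)(m+1)$, then $I(m;n,s)$ is rank minimal.*

*(b) Say $n\le15$. The set of $m$ for which all the maps $\mu_d$ of $I(m;n)$ have maximal rank has lower density at least $1-\theta\left(\frac23+\frac3{2\sqrt n}\right)>0$.*

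*(c) Say $n\le12$. The set of $m$ for which $I(m;n)$ is rank minimal has lower density at least $1-\theta\left(\frac53+\frac3{2\sqrt n}\right)>0$.*

**Proof:** Part (a) is Corollary 6.2. Parts (b) and (c) are contained in Corollary 5.2, which also describes the sets of multiplicities. ♦

For ten points the two densities exceed $0.81$ and $0.65$. The following standard lemma reduces everything to the maps $r(\mathcal E,d)$.

**Lemma 2.4:** *The ideal $I$ is unhindered if and only if every $r(\mathcal O,d)$ has maximal rank. If $d\ge1$ and $r(\Omega,d)$ has maximal rank, then so does $\mu_{d-1}$.*

**Proof:** The first assertion is the definition. For the second, the Euler sequence gives
$$0\to \Omega(d)\otimes\mathcal I\to\mathcal I(d-1)\otimes R_1\to\mathcal I(d)\to0 .$$
Hence $\ker\mu_{d-1}=\ker r(\Omega,d)$, and $\operatorname{cok}\mu_{d-1}$ embeds in $H^1(\Omega(d)\otimes\mathcal I)$. The latter is $\operatorname{cok}r(\Omega,d)$, since $H^1(\Omega(d))=0$ for $d\neq0$. ♦

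Maximal rank is an open condition on the points, and only finitely many degrees are at issue. So for each $d$ it is enough to find one good set of points over some extension of $\Bbbk$. For $d\le1$ the maps $r(\mathcal E,d)$ are clearly injective, so from now on $d\ge2$.

## 3. Conjectures

We record what is expected, so that the scope of Theorem 2.3 is clear. The first statement is a special case of the Quasiuniform Hilbert function Conjecture of [HHF].

**Conjecture 3.1:** *For $n\ge9$, $I(m;n,s)$ is unhindered.*

The second is the Uniform Resolution Conjecture [Ha1, HHF].

**Conjecture 3.2:** *For $n\ge10$, if $I(m;n)$ is unhindered then it is rank minimal.*

The third is a special case of the Quasi-uniform Resolution Conjecture; see [Ha2].

**Conjecture 3.3:** *For $n\ge9$, $I(m;n,s)$ is rank minimal.*

**Remark 3.4:** Theorem 2.3(b) proves Conjecture 3.2 for the multiplicities it covers. Theorem 2.3(a) proves Conjecture 3.3 except when $s<(n-8)(m+1)$, a number of conditions which is small compared with the $n\binom{m+1}2$ imposed by the fat points when $m$ is large. The statements below about $r(\mathcal O,d)$ are close to [O] and [T]; in particular the injectivity of $r(\mathcal O,d)$ in Proposition 5.1 is Nagata's inequality. They are included because the same proof gives them. The new part is the treatment of $r(\Omega,d)$.

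## 4. Reduction to monomials

Let $K\supset \Bbbk$ be an algebraically closed field, complete for a valuation $v$ trivial on $\Bbbk$, with value group $\mathbf R$ and residue field $\Bbbk$. The field of Hahn series will do. Take $q\in K$ with $v(q)=1$, and embed the Tate curve $E=K^*/q^{\mathbf Z}$ in $\mathbf P^2_K$ as a cubic $f=0$.

An invertible matrix $M(z)$ of Laurent polynomials defines a vector bundle on $E$. Its sections are the vectors $\varphi$ of Laurent series, convergent on $K^*$, with $\varphi(z)=M(z)\varphi(qz)$. The line bundles of degree $e$ are exactly those given by $M(z)=cz^e$ with $c\in K^*$ [FvdP]. Let $az^3$ define $\mathcal O_E(1)$.

**Lemma 4.1:** *There are constants $\gamma_i\in K^*$ such that, for all $k$, the bundle $\mathcal E(k)|_E$ is defined by the equations*
$$\varphi_{i+1}(z)=\gamma_i\,a^k z^{3k-b_i}\varphi_i(qz),\qquad i\in\mathbf Z/\rho .\tag{1}$$
*Here $b_1=0$ and $\gamma_1=1$ for $\mathcal O$, while $(b_1,b_2)=(4,5)$ for $\Omega$.*

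**Proof:** It is enough to treat $\mathcal E=\Omega$ and $k=0$. The dual of $\Omega(1)|_E$ is globally generated of degree 3. If it split, one summand would be globally generated of degree at most 1, hence trivial. This contradicts $H^0(\Omega(1)|_E)=0$. So $\Omega|_E$ is indecomposable, of degree $-9$.

The bundle $F$ defined by (1) pulls back to the double cover $K^*/q^{2\mathbf Z}$ as a sum of two line bundles of degree $-9$. A line bundle pulled back from $E$ has even degree, so $F$ is indecomposable by the Krull–Schmidt theorem. Its determinant is given by $-\gamma_1\gamma_2z^{-9}$, so we may arrange that $\det F\cong\det\Omega|_E$. By Atiyah [At], an indecomposable bundle of coprime rank and degree on an elliptic curve is determined by its rank and determinant. Hence $F\cong\Omega|_E$. ♦

We now introduce two real parameters, $\sigma>0$ and $\varepsilon\in[-\frac12,\frac12]$. Replacing $z$ by $z_0z$ multiplies $a$ by $z_0^3$ and $\gamma_i$ by $z_0^{-b_i}$. We use this to arrange that $v(a)=-\sigma/3$.

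For $\Omega$, rescaling $\varphi_2$ multiplies $\gamma_1$ and $\gamma_2$ by inverse constants. We use this to arrange that $v(\gamma_1)-v(\gamma_2)=\frac12+\varepsilon$, and we put $\varepsilon_1=\varepsilon$ and $\varepsilon_2=-\varepsilon$. Neither operation changes $C=v(\gamma_1\gamma_2)+3v(a)$. For $\mathcal O$ we put $\varepsilon=\varepsilon_1=C=0$.

Set $e_i(k)=\sigma k/3-v(\gamma_i)$. For $\Omega$ this gives
$$e_1(k)=\frac{\sigma(2k-3)}6-\frac C2-\frac14-\frac\varepsilon2,\qquad e_2(k)=e_1(k)+\frac12+\varepsilon .$$
Call $\varepsilon$ *admissible* if no $e_i(k)$ with $\kappa<k\le d$ is an integer.

We always take $\sigma\notin\mathbf Q+\mathbf QC$. Then $\varepsilon=0$ is admissible, and for $\Omega$ so are $\varepsilon=\pm\frac12$. Moreover, for $\Omega$,
$$\text{for any }\varepsilon,\text{ at most one of the numbers }e_i(k),\ k\ge2,\text{ is an integer.}\tag{2}$$
Indeed, $e_i(k)-e_i(k')=\sigma(k-k')/3$ is not an integer for $k\ne k'$, and $e_1(k)+e_2(k')=\sigma(k+k'-3)/3-C$ is never one.

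**Lemma 4.2:** *Let $\varepsilon$ be admissible and $\kappa<k\le d$. Then $H^0(\mathcal E(k)|_E)$ has a basis indexed by the pairs $(i,x)\in\mathbf Z/\rho\times\mathbf Z$ with*
$$e_i(k)<x<e_i(k)+3(k-\kappa)+\varepsilon_i .\tag{3}$$
*The element indexed by $(i,x)$ has coefficients in the valuation ring. It reduces to the vector with $z^x$ in position $i$ and zero elsewhere.*

**Proof:** Write $\varphi_i=\sum_xc_{i,x}z^x$. Then (1) says
$$c_{i+1,\,x+3k-b_i}=\gamma_ia^kq^xc_{i,x}.$$
So the formal solutions have one basis element for each orbit of the bijection $(i,x)\mapsto(i+1,x+3k-b_i)$.

The step leaving $(i,x)$ changes the valuation of the coefficient by $x-e_i(k)$. The step arriving at $(i,x)$ changes it by $x-e_i(k)-3(k-\kappa)-\varepsilon_i$. Since $3(k-\kappa)+\varepsilon_i\ge1$, these increments grow by at least 1 at each step along an orbit. Thus the valuations grow quadratically in both directions, and the series converge on $K^*$. By admissibility no increment is zero. Each orbit therefore has a unique coefficient of least valuation, and its index is characterized by (3). Scale this coefficient to be 1. ♦

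For a subspace $V\subset H^0(\mathbf P^2_K,\mathcal E(d))$ and $k=d-3l$ with $l\ge0$, put
$$V_k=\{G|_E:\ G\in H^0(\mathcal E(k)),\ f^lG\in V\}\subset H^0(\mathcal E(k)|_E).$$
Call $V_k$ *full* if it equals $H^0(\mathcal E(k)|_E)$. For $V=H^0(\mathcal E(d))$, the piece $V_k$ is full whenever $H^1(\mathcal E(k-3))=0$. This holds unless $\mathcal E=\Omega$ and $k=3$. Also $V_k=0$ for $k<\kappa$.

Let $A$ be a set of integers $k\equiv d\pmod 3$ with $\kappa\le k\le d$. Let $S_i=S_i(A)$ be the set of monomials $z^xt^{(d-k)/3}$ with $k\in A$ and $x$ as in (3). When $\mathcal E=\mathcal O$ and $0\in A$, we also include $t^{d/3}$, which corresponds to the constants on $E$. Write $\langle S_i\rangle$ for the $\Bbbk$-span of $S_i$.

**Proposition 4.3:** *Let $\varepsilon$ be admissible. Let $W$ be a fat point scheme in the torus $(\Bbbk^*)^2$ whose points $(z_j,t_j)$ have distinct first coordinates. Over an extension of $K$ there is a fat point scheme $Z'\subset\mathbf P^2$, with the same multiplicities as $W$ and containing no $K$-point of $\mathbf P^2\setminus E$, such that the following hold.*

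*(a) If $V_k=0$ for $k\notin A$ and each map $\langle S_i\rangle\to\mathcal O_W$ is injective, then restriction of $V$ to $Z'$ is injective.*

*(b) If $V_k$ is full for $k\in A$ and each map $\langle S_i\rangle\to\mathcal O_W$ is surjective, then restriction of $V$ to $Z'$ is surjective.*

**Proof:** The $z_j$ define distinct points of $E$. At each of them choose local coordinates $(u,w)$ on $\mathbf P^2$, where $w$ is a dehomogenization of $f$. Let $\eta$ be an indeterminate. Support $Z'$ at the $K[[\eta]]$-points $(u,w)=(0,\eta w_j)$, with $w_j\in K$ to be chosen.

Take a basis of $V$ consisting of sections $f^lG$ such that, for each $l$, the restrictions $G|_E$ form a basis of $V_{d-3l}$. Substitute $w=\eta w'$ and divide $f^lG$ by $\eta^l$. The restriction map is then given by the jets of $w'^{\,l}G(u,\eta w')$ at the points $(0,w_j)$. This is a matrix over $K[[\eta]]$, whose rank is at least its rank at $\eta=0$.

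At $\eta=0$ we have the jets of $w'^{\,l}G|_E$ on the total space of $\mathcal O_E(3)$. Pass to the trivializations in which (1) holds, with $t$ as fiber coordinate. This is a change of formal coordinates and frames, so it does not affect the rank. For suitable $w_j$ the map becomes
$$\bigoplus_{k} V_k\,t^{(d-k)/3}\longrightarrow(\mathcal O_W\otimes K)^\rho .\tag{4}$$

Consider the same map on $U=\bigoplus_{k\in A}H^0(\mathcal E(k)|_E)\,t^{(d-k)/3}$. In the bases of Lemma 4.2 its matrix has entries in the valuation ring. It reduces to the matrix of $\bigoplus_i\langle S_i\rangle\to\mathcal O_W^{\rho}$. In case (a) the map is therefore injective on $U$, which contains the source of (4). In case (b) it is surjective on $U$, which is contained in the source of (4). ♦

To see the shape of $S_i$, put
$$h=\frac{k-\kappa}3+\frac{\varepsilon_i}9,\qquad H=H_i=\frac{d-\kappa}3+\frac{\varepsilon_i}9 .$$
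Then (3) becomes $\sigma h+\delta<x<(\sigma+9)h+\delta$, with $\delta$ independent of $k$, and $\delta=0$ for $\mathcal O$. So when $A$ is an arithmetic progression of difference 3 ending at $d$, the set $S_i$ is a triangle of the kind in the next lemma. Part (a) of the lemma is the count in [T] and [Ma].

Fix distinct $z_1,\dots,z_n\in\Bbbk^*$, and let $W_0$ consist of the points $(z_j,1)$, each with multiplicity $m$.

**Lemma 4.4:** *Let $H>0$, and let $h_0\in H+\mathbf Z$ with $0<h_0\le2$. Let*
$$S=\{z^xt^{H-h}:\ h\in H+\mathbf Z,\ \ h_0\le h\le H,\ \ \sigma h+\delta<x<(\sigma+9)h+\delta\},$$
*and put $L_j=(\sigma+9)H-(\sigma+9)^2j/9$.*

*(a) The kernel of $\langle S\rangle\to\mathcal O_{W_0}$ has dimension at most*
$$\sum_{j\ge0}\max\bigl\{0,\ \lceil L_j\rceil-n\max\{0,m-j\}\bigr\}.$$
*If $\delta=0$ and $H\in\mathbf Z$, this remains true with $t^H$ added to $S$.*

*(b) The map is surjective if $L_j>n(m-j)+\max\{\sigma h_0,\ \sigma+\sigma^2/9\}$ for $0\le j<m$.*

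**Proof:** Let $P=\prod_j(z-z_j)$. A Laurent polynomial vanishes on $W_0$ exactly when, for each $j<m$, its coefficient of $(t-1)^j$ is divisible by $P^{m-j}$. Since $P(0)\ne0$, the span of any set of consecutive powers of $z$ maps to $\Bbbk[z^{\pm1}]/(P^{m-j})$ with maximal rank.

For fixed $x$, the exponents of $t$ occurring with $z^x$ in $S$ are consecutive. Let $X_j$ be the set of $x$ for which there are more than $j$ of them. Filter $\langle S\rangle$ by the order of vanishing along $t=1$. The $j$-th graded piece is then the span of the $z^x$ with $x\in X_j$. Moreover, $X_j$ is the set of integers in the union of the intervals
$$J_h=\bigl(\sigma(h+j)+\delta,\ (\sigma+9)h+\delta\bigr),\qquad h\in H+\mathbf Z,\quad h_0\le h\le H-j .$$

(a) If $J_h$ is nonempty then $h>\sigma j/9$. Hence
$$X_j\subset\bigl[\sigma(\sigma+9)j/9+\delta,\ (\sigma+9)(H-j)+\delta\bigr).$$
This interval has length $L_j$, or is empty. The extra monomial $t^H$ only adds $0$ to $X_0$, so the inclusion still holds. The $j$-th term of the sum therefore bounds the kernel on the $j$-th graded piece.

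(b) Fix $j<m$. Let $h^*$ be the least element of $H+\mathbf Z$ with $h^*\ge h_0$ and $9h^*>\sigma(j+1)$. Then $h^*\le\max\{h_0,\,1+\sigma(j+1)/9\}$, so by hypothesis
$$\ell:=(\sigma+9)(H-j)-\sigma(h^*+j)=L_j+\sigma^2j/9-\sigma h^*>n(m-j)\ge9 .$$
If $h^*\ge H-j+1$, then
$$\ell\le9(H-j)-\sigma(j+1)\le9(h^*-1)-\sigma(j+1)\le9,$$
which is impossible. So $h^*\le H-j$.

For $h\ge h^*$ the intervals $J_h$ and $J_{h+1}$ overlap. Thus $X_j$ contains all the integers of an open interval of length $\ell$, and so it contains $n(m-j)$ consecutive integers. The map is then surjective on every graded piece, hence surjective. ♦

We will take $\sigma$ close to $\sigma_0$. Since $\sigma_0+9=3\sqrt n$, for $H=H_i$ we have
$$L_j\ \longrightarrow\ n(m-j)+y(\mathcal E,d)+\varepsilon_i\sqrt n/3\qquad(\sigma\to\sigma_0),\tag{5}$$
uniformly for $|\varepsilon|\le\frac12$ and $0\le j\le m+1$. Note also that $L_j$ decreases with $j$.

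## 5. When there are no simple points

**Proposition 5.1:** *Let $s=0$ and $y=y(\mathcal E,d)$.*

*(a) If $y<0$, then $r(\mathcal E,d)$ is injective.*

*(b) Suppose $y>\tau$. If $\mathcal E=\Omega$ and $3\mid d$, suppose also that $y>3\sigma_0/2$. Then $r(\mathcal E,d)$ is surjective.*

**Proof:** Take $V=H^0(\mathcal E(d))$, $W=W_0$, $\varepsilon=0$, and $\sigma$ close to $\sigma_0$.

(a) Let $A$ contain all $k\equiv d\pmod3$ with $\kappa\le k\le d$. By (5), $L_j<n(m-j)$ for $j\le m$, and hence $L_j<0$ for $j\ge m$. Apply Lemma 4.4(a) and Proposition 4.3(a).

(b) Remove from this set $A$ the value $k=0$ for $\mathcal O$, and the value $k=3$ for $\Omega$. The remaining $V_k$ are full. We have $h_0\le1$, except that $h_0=3/2$ when $\mathcal E=\Omega$ and $3\mid d$. By (5), Lemma 4.4(b) and Proposition 4.3(b) apply. ♦

**Corollary 5.2:** *Let $10\le n\le15$, and consider the following conditions on $m$.*

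*(i) No integer $d$ has $0\le d-m\sqrt n\le\theta$.*

*(ii) No integer $d$ has $0\le d-\frac32-m\sqrt n\le\theta$, and no multiple $d$ of $3$ has $0\le d-\frac32-m\sqrt n\le\frac{9\theta}{2\sqrt n}$.*

*If (i) holds, then $I(m;n)$ is unhindered. If (ii) holds, then all the maps $\mu_d$ have maximal rank. Condition (i) fails on a set of density $\theta$, and (ii) fails on a set of density at most $\theta\left(\frac23+\frac3{2\sqrt n}\right)$.*

**Proof:** We have $\tau/\sqrt n=\theta$ and $3\sigma_0/(2\sqrt n)=9\theta/(2\sqrt n)$. So the first two assertions follow from Proposition 5.1 and Lemma 2.4.

As $\sqrt n$ is irrational, $m\sqrt n$ is equidistributed modulo 3. Condition (i) excludes three disjoint arcs of length $\theta$ from $\mathbf R/3\mathbf Z$. Condition (ii) excludes two arcs of length $\theta$ and one of length $9\theta/(2\sqrt n)\ge\theta$. ♦

For $n=10,\dots,15$, condition (ii) thus holds with density greater than $0.81$, $0.64$, $0.48$, $0.34$, $0.20$ and $0.07$ respectively. For $n=10,11,12$, both conditions hold with density greater than $0.65$, $0.32$ and $0.02$.

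**Example 5.3:** Take $n=10$ and $m=53$. Then $m\sqrt n=167.60\ldots$, so (i) and (ii) hold. Here $\alpha=168$ and $g=55$, and $(*)$ reads
$$0\to R[-170]^{114}\to R[-169]^{60}\oplus R[-168]^{55}\to I(53;10)\to0 .$$

## 6. When there are simple points

General simple points always impose as many independent conditions as possible on a space of sections of a line bundle. For a bundle of rank two this can fail. In our degeneration it fails, for some numbers of points, whenever one triangle has at least two more monomials than the other. The parameter $\varepsilon$ removes the difficulty. Put
$$\tau'=\frac{\sqrt n}6+\max\Bigl\{\tau,\ \frac{14\sigma_0}9\Bigr\}.$$

**Proposition 6.1:**

*(a) If $y(\mathcal E,d)<n-8$ and $s\ge(n-8)(m+1)$, then $r(\mathcal E,d)$ is injective.*

*(b) If $y(\Omega,d)>\tau'$ and $s\ge4$, then $r(\Omega,d)$ has maximal rank.*

**Proof:** (a) Take $V$, $A$, $\varepsilon$ and $\sigma$ as in the proof of Proposition 5.1(a). By (5), $L_j<n(m-j)+n-8$ for $j\le m$, and $L_j<0$ for $j>m$. By Lemma 4.4(a), the kernel of each map $\langle S_i\rangle\to\mathcal O_{W_0}$ has dimension at most $(n-8)(m+1)\le s$. Let $W$ be the union of $W_0$ and $s$ general points of the torus. Then each map $\langle S_i\rangle\to\mathcal O_W$ is injective, and Proposition 4.3(a) applies.

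(b) We first dispose of the one graded piece which need not be full. If $3\nmid d$, let $V=H^0(\Omega(d))$ and $s'=s$.

If $3\mid d$, fix four $K$-points off $E$, no three collinear. They are cut out by two coprime conics, which have no linear syzygy. Hence the 8-dimensional space $H^0(\Omega(3))$ maps isomorphically onto the sum of the fibers at these points. Let $V\subset H^0(\Omega(d))$ consist of the sections vanishing at the four points, and let $s'=s-4$. Then
$$H^0(\Omega(d))=V\oplus f^{d/3-1}H^0(\Omega(3)).$$

In both cases it suffices to show that $V$ restricts with maximal rank to $n$ points of multiplicity $m$ and $s'$ further simple points. In both cases $V_k$ is full for $k$ in
$$A=\{k\equiv d\!\!\pmod 3:\ 2\le k\le d,\ k\ne3\},$$
and $V_k=0$ otherwise.

For this $A$ and any $|\varepsilon|\le\frac12$, both triangles have $h_0\le\frac32+\frac1{18}=\frac{14}9$. Also $|\varepsilon_i|\sqrt n/3\le\sqrt n/6$. By (5) and Lemma 4.4(b), we can therefore fix $\sigma$ so that both maps $\langle S_i\rangle\to\mathcal O_{W_0}$ are surjective for every admissible $\varepsilon$.

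Now let $\varepsilon$ vary. For each $k\in A$, the exponents of $z$ in $S_1$ are the integers of
$$\bigl(e_1(k),\ e_2(k)+3k-5\bigr),$$
an interval of length $3k-\frac92+\varepsilon$. For admissible $\varepsilon$, the sets $S_1$ and $S_2$ together have $h^0(\Omega(k)|_E)=6k-9$ monomials for this $k$. Hence $|S_1|-|S_2|$ equals $-|A|$ at $\varepsilon=-\frac12$ and $|A|$ at $\varepsilon=\frac12$. By (2), at each of the finitely many inadmissible values in between, $|S_1|$ increases by exactly one. So some admissible $\varepsilon$ has
$$\bigl||S_1|-|S_2|\bigr|\le1 .$$

For this $\varepsilon, the kernels of the two surjections $\langle S_i\rangle\to\mathcal O_{W_0}$ have dimensions differing by at most one. These dimensions are thus both at most $s'$ or both at least $s'$. Let $W$ be the union of $W_0$ and $s'$ general points of the torus. Then the two maps $\langle S_i\rangle\to\mathcal O_W$ are both injective or both surjective, and Proposition 4.3 completes the proof. ♦

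**Corollary 6.2:** *If $n\ge10$ and $s\ge(n-8)(m+1)$, then $I(m;n,s)$ is rank minimal.*

**Proof:** We have $s\ge4$. We also have $\tau<\tau'<n-8$, because
$$n-8-\tau-\frac{\sqrt n}6=\frac{17\sqrt n}6-8>0,\qquad n-8-\frac{14\sigma_0}9-\frac{\sqrt n}6=\Bigl(\sqrt n-\frac{29}{12}\Bigr)^2+\frac{23}{144}>0 .$$

If $y(\mathcal E,d)<n-8$, then $r(\mathcal E,d)$ is injective by Proposition 6.1(a). If $y(\Omega,d)\ge n-8$, then $r(\Omega,d)$ has maximal rank by Proposition 6.1(b). If $y(\mathcal O,d)\ge n-8$, the fat points impose independent conditions by Proposition 5.1(b), and adding general simple points preserves maximal rank. Now apply Lemma 2.4. ♦

## 7. Additional Results

For nine fat points, rank minimality is proved in [HHF] when $s$ lies in certain intervals, each containing $2m+2$ integers, one for each degree. Proposition 6.1 fills the gaps between these intervals for $s\ge4$.

**Proposition 7.1:** *For all $m\ge1$ and $s\ge4$, the ideal $I(m;9,s)$ is rank minimal.*

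**Proof:** It is known to be unhindered [HHF, §6]. For $n=9$ we have $\sigma_0=\tau=0$ and $\tau'=\frac12$. The number $y(\Omega,d)=3d-9m-\frac92$ is either negative or at least $\frac32$. In the first case $r(\Omega,d)$ is injective by Proposition 5.1(a). In the second it has maximal rank by Proposition 6.1(b). ♦

The same argument applies to ten and eleven points, for a positive proportion of the multiplicities.

**Corollary 7.2:** *Let $n=10$ or $n=11$. The set of $m$ such that $I(m;n,s)$ is rank minimal for every $s\ge4$ has lower density at least $1-\theta-\tau'/\sqrt n$. This exceeds $0.43$ for $n=10$ and $0.07$ for $n=11$.*

**Proof:** By Propositions 5.1 and 6.1(b), it is enough that no integer $d$ satisfy $0\le y(\mathcal O,d)\le\tau$ or $0\le y(\Omega,d)\le\tau'$. These conditions exclude, for $m\sqrt n$ modulo 1, two arcs of lengths $\theta$ and $\tau'/\sqrt n$. ♦
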